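\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nil}{\operatorname{Nil}_3}
\newcommand{\id}{\operatorname{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Genus one $k$-noids with mean curvature $1/2$]{A short construction of genus one $k$-noids with mean curvature $1/2$ in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10}

\begin{abstract}
We give a short proof of a theorem of Plehnert: for each $k\geq3$ there is a family of properly immersed, Alexandrov embedded surfaces in $\H^2\times\R$ with mean curvature $1/2$, genus $1$, $k$ ends and dihedral symmetry. Two explicit estimates close both periods at once, and a concavity argument controls the ends.
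\end{abstract}

\maketitle

\section{Introduction}

Since Lawson's work, symmetric surfaces of constant mean curvature have been built from minimal discs with geodesic boundary. Daniel's correspondence~\cite{Dan} makes this method available in $\H^2\times\R$: a minimal disc in the Heisenberg space $\Nil$ has an isometric sister with mean curvature $1/2$, and horizontal and vertical edges of the disc become mirror curves of the sister. Two tasks remain. The mirror planes must be brought into the right position, which is the period problem, and the global shape of the sister must be read off from the minimal disc.

Plehnert~\cite{Ple} used this method to obtain Alexandrov embedded surfaces with genus $1$ and $k\geq3$ ends. We reprove her result, Theorem~\ref{t:main} below. We keep her contour, but treat both tasks differently.

\begin{itemize}
\item Three of the four edges of the contour lie on a vertical helicoid. Comparison with this one surface bounds the vertical period from above \emph{and} from below by elementary integrals.
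\item The angular period equals an explicit function, up to an error that does not depend on the shape of the minimal disc. So the Poincar\'e--Miranda theorem closes both periods in one step. We do not have to solve one period problem first and then follow its solution.
\item Far out, the height of the sister is concave along a family of geodesics of $\H^2$, as long as its slope is at most $1$. This shows that the end is a graph over a closed set, which gives properness and Alexandrov embeddedness together.
\end{itemize}
In particular we need neither the $k$-noids of genus $0$, nor horocycle foliations, nor a half-space theorem. No statement of~\cite{Ple} is assumed.

Sections~\ref{S:nil}--\ref{S:sister} collect general facts on $\Nil$, Plateau solutions and sister surfaces. Section~\ref{S:ref} describes the two helicoids that serve as barriers. The construction and the main theorem are in Section~\ref{S:main}.

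Besides~\cite{Ple}, the closest work is that of Castro-Infantes and Santiago~\cite{CS}. They construct genus one examples for all $0<H\leq1/2$, using the genus zero pieces of~\cite{CMR} as barriers and horocycle foliations to follow the mirror curves. They also study embeddedness, which goes beyond Plehnert's theorem and is not pursued here. A Euclidean counterpart of these constructions is due to Mazet~\cite{Maz}. Several of our tools are borrowed. The horizontal helicoids were found by Daniel and Hauswirth~\cite{DH}, their description as ruled surfaces is in~\cite{CMR}, and trapping the disc between two of them is suggested at the end of~\cite{Ple}. The Lipschitz bound for the height of the sister is the flux inequality of Jenkins and Serrin~\cite{JS}. Curvature estimates from omitted normals go back to Osserman, see~\cite{OR}. The Poincar\'e--Miranda theorem has been applied to period problems before, for instance in~\cite{MaT}.

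\section{The Heisenberg space}\label{S:nil}

Our model of $\Nil$ is $\R^3$ with the metric $dx^2+dy^2+(dz+y\,dx)^2$, oriented by the orthonormal frame
\[
E_1=\partial_x-y\partial_z,\qquad E_2=\partial_y,\qquad \xi=\partial_z .
\]
It fibres over the Euclidean $(x,y)$-plane with bundle curvature $1/2$, and $\nabla_\xi E_1=-\frac12E_2$, $\nabla_\xi E_2=\frac12E_1$. The \emph{translations}
\begin{equation}\label{e:transl}
(x,y,z)\mapsto(x+s_1,\;y+s_2,\;z-s_2x+s_3)
\end{equation}
are isometries preserving the frame. The fibres and the horizontal lifts of straight lines are the \emph{vertical} and \emph{horizontal geodesics}. The half-turn about any of them is an isometry.

We write the unit normal of a surface as $N=N_1E_1+N_2E_2+\nu\xi$ and call $(N_1,N_2,\nu)$ its \emph{Gauss map}. A graph $z=u(x,y)$ always carries the downward normal,
\[
(N_1,N_2,\nu)=\frac{(Gu,-1)}{\sqrt{1+|Gu|^2}},\qquad Gu=(u_x+y,\,u_y).
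\]
It is minimal if and only if
\begin{equation}\label{e:mse}
\operatorname{div}\frac{Gu}{\sqrt{1+|Gu|^2}}=0 .
\end{equation}
On a minimal surface $\nu$ solves the Jacobi equation. By the strong maximum principle, a connected minimal surface with $\nu\leq0$ either has $\nu<0$ in its interior or lies in a vertical plane.

\section{Plateau solutions and their curvature}\label{S:plateau}

We use the following standard facts. For existence and comparison see~\cite{MY,DMN}, and for the reflection principle, which is local, see~\cite{ST,MT,CMT}.

\begin{proposition}\label{p:plateau}
\textup{(a)} Prescribe a continuous function on each closed side of a triangle in $\R^2$, and join the three graphs by vertical segments over the vertices. The resulting Jordan curve bounds a minimal disc whose interior is a graph over the open triangle.

\textup{(b)} If an edge is a horizontal or vertical geodesic, the half-turn about it continues this disc as a smooth minimal immersion. Where a horizontal and a vertical edge meet, four copies of the disc form a smooth minimal immersion.

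\textup{(c)} Let $u,u'$ solve~\eqref{e:mse} on a bounded polygonal domain. If $\liminf(u'-u)\geq0$ at all but finitely many boundary points, then $u\leq u'$.
\end{proposition}

The next lemma provides all the compactness we need, including at edges and vertices. The shape operator is denoted by $S$.

\begin{lemma}\label{l:curv}
Let $B$ be a relatively compact intrinsic ball of radius $\delta$ in an immersed minimal surface in $\Nil$. If the Gauss map of $B$ omits an arc of length $\sigma>0$ of the equator, then $|S|\leq C(\delta,\sigma)$ at the centre of $B$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples. In each ball choose a point maximizing $|S|\cdot(\delta-d)$, where $d$ is the distance to the centre. Translate this point to the origin and rescale so that $|S|=1$ there. A subsequence converges smoothly, together with its Gauss maps, to a complete non-flat minimal surface in $\R^3$. We may assume that all these Gauss maps omit a common arc. The Gauss map of the limit is conformal and non-constant, so it takes each of its values with non-zero local degree. Hence it omits the arc as well. But the Gauss map of a complete non-flat minimal surface in $\R^3$ omits at most four points~\cite{Fuj}.
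\end{proof}

\section{Sister surfaces}\label{S:sister}

\begin{theorem}[{\cite[Theorem 5.2]{Dan}; see \cite{MT,CMT} for the mirror curves}]\label{t:sister}
Let $D$ be a simply connected minimal surface in $\Nil$, and let $JV=N\times V$. There is an isometric immersion $(X,h)\colon D\to\H^2\times\R$ with mean curvature $1/2$, whose unit normal $\tilde N$ and shape operator $\tilde S$ satisfy
\[
\tilde S=JS+\tfrac12\id,\qquad \la\tilde N,\partial_t\ra=\nu,\qquad \nabla h=N\times\xi .
\]
Along a horizontal (vertical) geodesic in $D$, this immersion meets a vertical (horizontal) plane orthogonally. The half-turn about the geodesic corresponds to the reflection in the plane.
\end{theorem}

Here $t$ is the coordinate of the factor $\R$. We call $(X,h)$ the \emph{sister} of $D$. The map $X$ is a local diffeomorphism where $\nu\neq0$, and
\begin{equation}\label{e:h}
dh=N_2\,dx-N_1\,dy,\qquad \Delta_Dh=\nu .
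\end{equation}
Along a vertical geodesic in $D$, parametrized upwards by arc length, write $N=\cos\theta\,E_1+\sin\theta\,E_2$. Then $S\xi=-\nabla_\xi N=(\theta'-\frac12)J\xi$, and so
\begin{equation}\label{e:kappa}
\tilde S\xi=(1-\theta')\,\xi .
\end{equation}
Thus the sister curve has curvature $1-\theta'$ with respect to $\tilde N$. If $D$ is a vertical plane, then $\tilde S\xi=\xi$, $\tilde SJ\xi=0$ and $\nabla h=J\xi$, that is,
\begin{equation}\label{e:horo}
\la\tilde SV,V\ra=|dX(V)|^2\quad\text{for all tangent vectors }V.
\end{equation}

We regard $\H^2$ as the hyperboloid in Minkowski $3$-space, so that tangent vectors at different points have a scalar product.

\begin{lemma}\label{l:curve}
A unit speed curve $\alpha\colon[0,b]\to\H^2$ with curvature $\kappa$ satisfies
\[
\Big|\la\alpha'(0),\alpha'(b)\ra-\cos\int_0^b\kappa\Big|\leq\cosh b-1 .
\]
\end{lemma}

\begin{proof}
The Frenet equations are $\alpha''=\alpha+\kappa n$ and $n'=-\kappa\alpha'$. Put
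\[
\omega(s)=e^{i\int_0^s\kappa}\,\la\alpha'(s)+i\,n(s),\alpha'(0)\ra .
\]
Then $\omega(0)=1$ and $|\omega'(s)|=|\la\alpha(s),\alpha'(0)\ra|\leq\sinh s$, because $\alpha(s)$ is within distance $s$ of $\alpha(0)$. Hence $|\omega(b)-1|\leq\cosh b-1$. Multiply by $e^{-i\int_0^b\kappa}$ and take real parts.
\end{proof}

\section{Reference surfaces}\label{S:ref}

\subsection{Vertical helicoids}
Let $(r,\psi)$ be polar coordinates in the $(x,y)$-plane and $e_\psi=(-\sin\psi,\cos\psi)$. For $b,\phi>0$ put
\begin{equation}\label{e:v}
v=\frac{b\psi}{\phi}-\frac{xy}{2}.\qquad\text{Then}\quad Gv=\beta(r)\,e_\psi,\quad\text{where}\quad\beta(r)=\frac{b}{\phi r}-\frac r2 .
\end{equation}
Every field of the form $F(r)e_\psi$ is divergence free, so $v$ solves~\eqref{e:mse}. Over each ray from the origin, the graph of $v$ is a horizontal geodesic.

\subsection{Horizontal helicoids}
For a function $(x-x_0)f(y)$, equation~\eqref{e:mse} reads
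\[
(1+g^2)f''=gf'(2f'+1),\qquad\text{where } g=f+y .
\]
This follows by logarithmic differentiation from $f'^2=\lambda(1+g^2)(2f'+1)$, for any constant $\lambda>0$. So we get a solution from
\[
g'=1+\mu+\sqrt{\mu^2+\mu},\qquad\mu=\lambda(1+g^2),\qquad g(0)=0 .
\]
The function $g$ blows up at $w=\int_0^\infty(1+\mu+\sqrt{\mu^2+\mu})^{-1}dg$, and $\lambda\mapsto w$ is a decreasing homeomorphism of $(0,\infty)$. Thus each width $w>0$ determines a function $f\colon[0,w)\to[0,\infty)$ with $f(0)=0$. The quotient $g'/g^2=-(1/g)'$ is at least $2\lambda$ and tends to $2\lambda$ as $y\to w$. Therefore
\begin{equation}\label{e:f}
f'\geq2\lambda,\qquad (w-y)f(y)\leq\frac1{2\lambda},\qquad\lim_{y\to w}(w-y)f(y)=\frac1{2\lambda}.
\end{equation}
In particular $(w-y)f(y)\geq\varepsilon y$ on $[0,w)$ for some $\varepsilon>0$.

\section{The $k$-noids of genus $1$}\label{S:main}

\subsection{The contour}
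Let $a,b>0$ and $0<\phi<\pi/2$. Put $q=(0,0)$ and $p=(x_0,w)=(a\cos\phi,a\sin\phi)$. The half-strip
\[
\Omega=\{0<y<w,\ x>y\cot\phi\}
\]
is bounded by the positive $x$-axis, the segment $qp$ and the ray $\ell=\{y=w,\ x>x_0\}$. As in~\cite{Ple}, the contour $\Gamma\subset\Nil$ has four geodesic edges:
\begin{itemize}
\item $c_3$, the horizontal ray $\{(x,0,0):x\geq0\}$;
\item $c_2$, the vertical segment from $(0,0,0)$ to $(0,0,b)$;
\item $c_1$, the horizontal lift of $qp$ starting at $(0,0,b)$;
\item $c_0$, the upward vertical ray from the end point of $c_1$.
\end{itemize}
The edges $c_1,c_2,c_3$ lie in the closure of the graph of the function $v$ from~\eqref{e:v}. Let $u_*=(x-x_0)f(y)$ be the horizontal helicoid of width $w$. It vanishes on the $x$-axis and tends to $+\infty$ on $\ell$.

\subsection{The minimal disc}

\begin{proposition}\label{p:disc}
There is exactly one solution $u$ of~\eqref{e:mse} on $\Omega$ such that $u\geq v$, the difference $u-u_*$ is bounded, and the closure $D$ of the graph of $u$ is the union of this graph and $\Gamma$. Moreover:
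\begin{enumerate}
\item $D$ is a complete surface with boundary $\Gamma$ and bounded curvature, and it extends by half-turns as in Proposition~\ref{p:plateau}\textup{(b)};
\item $\nu<0$ on $D\setminus(c_0\cup c_2)$, and $\int_{c_3}|\nu|=\infty$;
\item $D$ depends continuously on $(a,b,\phi)$, with respect to smooth convergence on compact sets up to the boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Truncation.} Let $\Omega_n$ be the triangle with vertices $q$, $p$ and $(x_0+n,0)$. Prescribe the values of $v$ on the two sides through $q$, and those of $u_*$ on the third side. On the third side $u_*=\frac nw(w-y)f(y)\geq n\varepsilon y/w$, and this function is continuous up to $p$ by~\eqref{e:f}. There we also have $v\leq by/(\phi x_0)$, so $u_*\geq v$ for large $n$.

Proposition~\ref{p:plateau}(a) gives a minimal disc $D_n$, the graph of a function $u_n$. It is bounded by a part of $\Gamma$ and by an arc $\gamma_n$, which leaves every compact set as $n\to\infty$. On $qp$ we have $u_*=-(w-y)f(y)\cot\phi$, so Proposition~\ref{p:plateau}(c) yields
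\begin{equation}\label{e:bounds}
u_n\geq v,\qquad |u_n-u_*|\leq C:=b+a^2+\frac{\cot\phi}{2\lambda}.
\end{equation}

\emph{Curvature.} Let $3\delta$ be the least distance between non-adjacent edges of $\Gamma$. Consider an intrinsic $\delta$-ball in $D_n$ whose closure avoids $\gamma_n$. It meets at most two edges, and these are adjacent, so half-turns complete it to a full ball $B$. The function $\nu$ is even across horizontal edges and odd across vertical ones. By Section~\ref{S:nil}, it can vanish on $B$ only along a vertical edge and its continuation. Along this line the conormal points into the closed sector of $\Omega$ at $q$ or $p$, or into the adjacent mirror image of that sector. So the normal stays in an arc of length $2(\pi-\phi)$, and Lemma~\ref{l:curv} applies with $\sigma=\phi$. Like $C$, the resulting curvature bound is independent of $n$ and locally uniform in $(a,b,\phi)$.

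\emph{Limit.} A subsequence of the $D_n$ therefore converges smoothly on compact sets, up to and across the boundary. Each sheet of the limit is a complete minimal surface over $\overline\Omega$ with $\nu\leq0$ and with boundary in $\Gamma$. A fibre over $\overline\Omega\setminus\{p,q\}$ meets $\Gamma$ at most once. So a vertical sheet would contain a ray of such a fibre, which~\eqref{e:bounds} forbids. Hence $\nu<0$ at all interior points of all sheets, and these points lie over the open set $\Omega$. It follows that $u_n$ converges to a solution $u$, and that the limit is the union of $\Gamma$ and the graph of $u$. This proves existence and (1). As before, reflection shows that $\nu<0$ on the open horizontal edges.

\emph{The integral.} On the segment $\Omega_n\cap\{x=x_0+1\}$ the functions $u_n-u_*$ are uniformly bounded. They vanish at $y=0$ and converge smoothly near that point. As $f\geq2\lambda y$, we have $|u_n-u_*|\leq C'f$ on the segment, with $C'$ independent of $n$. On the other two sides of the triangle $\Omega_n\cap\{x>x_0+1\}$ we have $u_n=u_*$. Since $u_*\pm C'f$ solve~\eqref{e:mse}, comparison gives $|u-u_*|\leq C'f$ for $x\geq x_0+1$. On this part of $c_3$ we get $|Gu|=|u_y|\leq(x+C')f'(0)$, which completes the proof of (2).

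\emph{Uniqueness.} Let $u,u'$ be two such solutions. For $0<s_2<w$ and $s_1=s_2\cot\phi$, slide the graph of $u'$ along $c_1$ by setting
\[
u''(x,y)=u'(x+s_1,y+s_2)+s_2x+\tfrac12s_1s_2\qquad\text{on }\Omega\cap\{y<w-s_2\}.
\]
By~\eqref{e:transl}, $u''$ solves~\eqref{e:mse}. On $qp$ we have $u''=b-xy/2=u$. On $y=0$ we have $u''\geq s_2x/2\geq u$, because $u'\geq v\geq-xy/2$. On $y=w-s_2$ the function $u''$ tends to $+\infty$. Finally $u''-u\geq s_2x-\text{const}$ for $x\geq x_0$, since $f$ increases. Proposition~\ref{p:plateau}(c) gives $u\leq u''$. Letting $s_2\to0$ we get $u\leq u'$, and by symmetry $u=u'$.

\emph{Continuity.} The limit argument also applies to a sequence of discs $D$ whose parameters converge, and uniqueness identifies the limit.
\end{proof}

The surface $D$ is simply connected and its boundary is a line, so it is homeomorphic to a closed half-plane. From now on $(X,h)$ is its sister.

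\begin{lemma}\label{l:infty}
At infinity in $D$ we have $N\to E_2$, and $\la\tilde SV,V\ra-|dX(V)|^2\to0$ uniformly for unit vectors $V$.
\end{lemma}

\begin{proof}
The function $\chi(y)=\arctan f(y)$ extends to a homeomorphism $[0,w]\to[0,\pi/2]$. By~\eqref{e:bounds},
\[
|z\cos\chi(y)-(x-x_0)\sin\chi(y)|\leq C\quad\text{on }D.
\]
So the point $(x-x_0,z)$ is within distance $C$ of the line through $0$ with angle $\chi(y)$. On a unit ball of $D$ this point varies by a bounded amount, because $y$ is bounded. As the ball diverges, the oscillation of $\chi(y)$ on it therefore tends to $0$, and so does that of $y$. By the curvature bound, translates of such balls subconverge smoothly to pieces of planes $y=\text{const}$. Now~\eqref{e:horo} gives the second claim, and $N\to\pm E_2$. The sign is constant outside a compact set. It is positive because $u\to+\infty$ on $\ell$.
\end{proof}

\subsection{Period problems}
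By~\eqref{e:h}, $h$ is constant on $c_0$ and on $c_2$, and it is $1$-Lipschitz as a function on the convex set $\Omega$. We extend it continuously to $\overline\Omega$. The sister curves of $c_0$ and $c_2$ lie in the same horizontal plane if and only if
\[
P_1:=h(p)-h(q)
\]
vanishes. The vertical mirror planes of $c_3$ and $c_1$ are orthogonal to the curve $\alpha=X\circ c_2\colon[0,b]\to\H^2$ at its end points. So they intersect at the angle $\pi/k$ if
\[
P_2:=\la\alpha'(0),\alpha'(b)\ra
\]
equals $\cos(\pi/k)$. By Proposition~\ref{p:disc}(3), \eqref{e:h} and~\eqref{e:kappa}, both periods are continuous in $(a,b,\phi)$.

\begin{lemma}\label{l:periods}
With $\beta$ as in~\eqref{e:v}, let $I(R)=\int_0^R\beta\,(1+\beta^2)^{-1/2}\,dr$. Then
\[
I\Big(\frac a{\cos\phi}\Big)-a\tan\phi\ \leq\ P_1\ \leq\ I(a),\qquad |P_2-\cos(\phi-b)|\leq\cosh b-1 .
\]
\end{lemma}

\begin{proof}
The edges $c_3$ and $c_1$ are horizontal and lie over the rays $\psi=0$ and $\psi=\phi$. Along them $Gu=\eta\,e_\psi$ for some function $\eta$, and~\eqref{e:h} becomes $\partial_rh=\eta\,(1+\eta^2)^{-1/2}$. We have $u\geq v$, with equality on both edges. Hence $\eta\geq\beta$ on $c_3$ and $\eta\leq\beta$ on $c_1$.

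Integration along $c_1$ gives $P_1\leq I(a)$. Integration along $c_3$ up to the point $p'=(a/\cos\phi,0)$ gives $h(p')-h(q)\geq I(a/\cos\phi)$. Since $h(p')-h(p)\leq|p'-p|=a\tan\phi$, the lower bound follows.

Along $c_2$ the inner conormal is horizontal and stays in the sector $0\leq\psi\leq\phi$. It starts in the direction of $c_3$ and ends in that of $c_1$. So $\theta$ increases by $\phi$ in total, and by~\eqref{e:kappa} the curve $\alpha$ has total curvature $b-\phi$. Now apply Lemma~\ref{l:curve}.
\end{proof}

\begin{proposition}\label{p:periods}
For each $k\geq3$ there is $a_k>0$ such that for every $a\in(0,a_k)$ some pair $(b,\phi)$ satisfies $P_1=0$ and $P_2=\cos(\pi/k)$.
\end{proposition}

\begin{proof}
Since $k\geq3$, we can fix $0<\phi_1<\pi/k<\phi_2<\pi/2$. Let $\phi$ range over $[\phi_1,\phi_2]$. By Lemma~\ref{l:periods} there is $b_2>0$ such that, for all $a>0$ and $b\leq b_2$,
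\[
P_2>\cos(\pi/k)\ \text{ if }\phi=\phi_1,\qquad P_2<\cos(\pi/k)\ \text{ if }\phi=\phi_2 .
\]

For $b=b_2$ and $a\to0$ we have $\beta(a/\cos\phi)\to\infty$, uniformly in $\phi$. Choose $a_k$ such that $\beta(a/\cos\phi)>\tan\phi$ for $a<a_k$. As $\beta$ is decreasing, the integrand of $I$ then exceeds $\sin\phi$ on $(0,a/\cos\phi)$. Hence $P_1>0$ for $b=b_2$.

Fix $a<a_k$. As $b\to0$ we have $I(a)\to-\int_0^a r\,(4+r^2)^{-1/2}dr<0$, uniformly in $\phi$. So there is $b_1\in(0,b_2)$ with $P_1<0$ for $b=b_1$.

Thus $P_1$ has opposite signs on one pair of opposite sides of $[b_1,b_2]\times[\phi_1,\phi_2]$, and $P_2-\cos(\pi/k)$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem the two functions have a common zero.
\end{proof}

\subsection{The shape of the sister}
We now assume $P_1=0$, and normalize $h=0$ on $c_0\cup c_2$.

\begin{lemma}\label{l:height}
The height $h$ is positive on $D\setminus(c_0\cup c_2)$.
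\end{lemma}

\begin{proof}
By Lemma~\ref{l:infty}, $h_x=N_2$ tends to $1$ as we approach $\ell$. So $h=x-x_0$ on $\ell$. Being $1$-Lipschitz, $h$ tends to $+\infty$ with $x$, and it attains its minimum on $\overline\Omega$. Away from $c_0\cup c_2$ we have $\Delta_Dh=\nu<0$, and $h$ extends evenly across $c_1$ and $c_3$. So the minimum can be attained only on $\ell\cup\{p,q\}$. Hence it is $0$, and it is attained only at $p$ and $q$.
\end{proof}

This determines the local picture near a point of $c_0\cup c_2$. Extend the sister there by reflections. Let $(s,d)$ be Fermi coordinates of $\H^2$ about the horizontal mirror curve, with the signed distance $d$ increasing in the direction of $\tilde N$. The surface is locally a horizontal graph
\begin{equation}\label{e:fold}
d=F(s,t),\qquad F(s,0)=0,\quad F(s,-t)=F(s,t),\quad \partial_tF>0\ \text{ for }t>0 .
\end{equation}
The last inequality says that $\nu<0$ on the upper half. So $X$ maps the upper half, locally, homeomorphically onto the side $\{d\geq0\}$ of the mirror curve.

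\begin{proposition}\label{p:end}
Let $\gamma\times\R$ be the mirror plane of $c_3$. Outside a compact subset of $D$, the sister is a vertical graph over a closed subset of $\H^2$ which lies on one side of the geodesic $\gamma$. In particular $X\colon D\to\H^2$ is proper.
\end{proposition}

\begin{proof}
The curve $X\circ c_3$ runs along $\gamma$ with speed $|\nu|$. By Proposition~\ref{p:disc}(2) it covers a whole ray. Let $(\zeta,\rho)$ be Fermi coordinates about $\gamma$, such that $\zeta\to+\infty$ along this ray and $X$ maps the points next to $c_3$ into $\{\rho>0\}$.

By Lemma~\ref{l:infty} there is a compact set $K\supset c_1\cup c_2$ such that on $D\setminus K$
\begin{equation}\label{e:convex}
\la\tilde SV,V\ra\geq\tfrac12\qquad\text{whenever }|dX(V)|=1\text{ and }|dh(V)|\leq1 .
\end{equation}
In particular, by~\eqref{e:fold}, the curve $X(c_0\setminus K)$ bends strictly towards the side onto which $D$ projects. Fix $\zeta_0>\max_K\zeta\circ X$.

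For $\zeta\geq\zeta_0$, lift the geodesic $\rho\mapsto(\zeta,\rho)$, $\rho\geq0$, through $X$. Start on $c_3$ and continue as long as the lift stays in the interior of $D$. The lift avoids $K$. If $V$ is its velocity, its acceleration in $\H^2\times\R$ is $h''\partial_t$, so $\nu h''=\la\tilde SV,V\ra$. As $-1\leq\nu<0$, inequality~\eqref{e:convex} gives
\[
h''\leq-\tfrac12\qquad\text{whenever }|h'|\leq1 .
\]
By the mirror symmetry $h'(0)=0$. Hence $h'(\rho)\leq-\min\{\rho/2,1\}$.

Since $h\geq0$, the lift exists only up to a finite value $\rho(\zeta)$. It has finite length because $h$ is monotone. As $D$ is complete, it ends at a point of $\Gamma$. This point is not in $K$, and it is not on $c_3$, where $\rho=0$. So it lies on $c_0$. There the geodesic reaches a strictly convex curve from the inside, and therefore transversally. Consequently $\rho(\zeta)$ is continuous, and the lifts form a continuous map
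\[
\Phi\colon\mathcal R=\{\zeta\geq\zeta_0,\ 0\leq\rho\leq\rho(\zeta)\}\to D,\qquad X\circ\Phi=\id .
\]
The set $\mathcal R$ is closed in $\H^2$ and not compact, so $\Phi(\mathcal R)$ is closed in $D$ and not compact. It is also open in $D$, except along the arc $\Phi(\{\zeta=\zeta_0\})$. This arc joins $c_3$ to $c_0$ and cuts the half-plane $D$ into a compact and a non-compact piece. Thus $\Phi(\mathcal R)$ is the non-compact piece.
\end{proof}

\subsection{Main Theorem}
Consider a proper immersion of a closed surface with finitely many points removed. It is \emph{Alexandrov embedded} if the closed surface bounds a compact $3$-manifold such that the immersion extends to a proper immersion of this manifold minus those points, with the mean curvature vector pointing inwards.

\begin{theorem}\label{t:main}
For every $k\geq3$ there is a family $M_a$, $0<a<a_k$, of pairwise non-congruent surfaces with constant mean curvature $1/2$ in $\H^2\times\R$. Each $M_a$
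\begin{itemize}
\item is a properly immersed torus with $k$ points removed, and its ends are embedded;
\item is Alexandrov embedded;
\item has $k$ vertical mirror planes, consecutive ones meeting at the angle $\pi/k$;
\item has one horizontal mirror plane.
\end{itemize}
\end{theorem}

\begin{proof}
Given $a<a_k$, take $(b,\phi)$ from Proposition~\ref{p:periods}. The reflections in the mirror planes of $c_1$ and $c_3$ generate a dihedral group of order $2k$, which has $k$ mirror planes as stated. Topologically $D$ is a rectangle with one corner removed, in which $c_1$ and $c_3$ are opposite sides. So the $2k$ images of the sister, glued cyclically along these sides, form a closed annulus with $k$ points removed from one boundary circle. Call it $M^+$, and extend $X$ and $h$ to it.

The boundary of $M^+$ lies in $\H^2\times\{0\}$. Reflection in this plane doubles $M^+$ to a torus $M_a$ with $k$ points removed. By Proposition~\ref{p:disc}(1) and Theorem~\ref{t:sister}, $M_a$ is smoothly immersed with mean curvature $1/2$. Its normal is horizontal exactly on $\partial M^+$, so there is no other horizontal mirror plane.

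By Proposition~\ref{p:end} the map $X\colon M^+\to\H^2$ is proper, and hence $M_a$ is properly immersed. Up to a symmetry, each end consists of four copies of the graph over $\mathcal R$. They lie in the four quadrants cut out by $\gamma\times\R$ and $\H^2\times\{0\}$, and they touch these planes only along their mirror curves. So the ends are embedded.

To see that $M_a$ is Alexandrov embedded, consider
\[
Y=\{(m,t)\in M^+\times\R:\ |t|\leq h(m)\},\qquad\Psi(m,t)=(X(m),t).
\]
By Lemma~\ref{l:height}, $h$ is positive on $M^+$ except on its boundary, where it vanishes. So $Y$ is a solid torus with $k$ boundary points removed, and $\Psi|_{\partial Y}$ is the immersion $M_a$. The map $\Psi$ is proper because $X$ is. Over the interior of $M^+$ it is a local diffeomorphism, and $\tilde N$ points into $Y$ because $\nu<0$. Near a point of $\partial M^+\times\{0\}$ it is, by~\eqref{e:fold}, a homeomorphism onto a neighbourhood in the smooth domain $\{d\geq F(s,t)\}$, into which $\tilde N$ points. With the smooth structure given by these charts, $\Psi$ is the required immersion.

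Finally, the set where the normal is horizontal has exactly one compact component, formed by the copies of $c_2$. Its intrinsic distance from the other components equals the distance from $c_2$ to $c_0$ in $D$. This distance is at least $|p-q|=a$, and $c_1$ has length $a$. So $a$ is determined by the congruence class of $M_a$.
\end{proof}

\subsection{Conclusion and outlook}
The period problems were solved using only the inequality $u\geq v$, the total turn of the normal along $c_2$, and continuity. The hypothesis $k\geq3$ entered once, in the choice of $\phi_2$ between $\pi/k$ and $\pi/2$. The argument gives a surface for every small $a$. It does not decide whether the pair $(b,\phi)$ is unique or can be chosen continuously in $a$; the theorem requires neither.

\end{document}
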